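\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bA}{{\mathbb{A}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sing}{\operatorname{Sing}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

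\title[Fields of definition of rational curves]
{On the fields of definition of rational curves on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J28 (primary), 14G25, 14H10 (secondary)}
\keywords{K3 surfaces, Rational curves, Fields of definition, Stable maps.}

\begin{document}

\begin{abstract}
Let $S$ be a K3 surface over a finitely generated field $k$
of characteristic $0$.
For a rational curve $C$ on $S_{\bar k}$,
denote by $k(C)$ its field of definition.
We show that the degrees $[k(C):k]$ are unbounded.
In particular, the rational curves on a K3 surface over a number field
are never all defined over one number field,
as was expected by Chen and Zhu.

As examples, we look at K3 surfaces of odd Picard number
and at the Fermat quartic,
and we name primes at which the local degrees are already unbounded.
\end{abstract}

\maketitle

\section{Introduction}

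A K3 surface $S$ over a field $k$ of characteristic $0$
is not covered by rational curves.
Hence $\bar S=S_{\bar k}$ has only finitely many rational curves of each degree,
and $\Gal(\bar k/k)$ permutes them.
Here a rational curve means an integral curve, possibly singular,
whose normalization is $\PP^1$.
The fixed field of the stabilizer of $C$ is called
the field of definition of $C$ and is denoted by $k(C)$.

It is now known that $\bar S$ always has infinitely many rational curves.
This was proved for many elliptic K3 surfaces
and for those with infinitely many automorphisms in \cite{BT},
in degree $2$ and Picard number $1$ in \cite{BHT},
for odd Picard number in \cite{LL},
and in general in \cite{CGL}.
It is natural to ask whether these curves
generate an infinite extension of $k$.

For open surfaces there is the following answer.
An $\bA^1$-curve is a curve whose normalization is the affine line.

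\begin{proposition}[{\cite[Theorem 1.5]{CZ}}]
Let $Y$ be a smooth projective rational surface over $\bar\QQ$
and $E$ an anticanonical curve on $Y$
which is a smooth elliptic curve or a rational curve with one node.
Then the $\bA^1$-curves on $Y\setminus E$
are not all defined over one number field.
\end{proposition}

The reason is that an $\bA^1$-curve has a distinguished point,
its point at infinity,
and these points give torsion classes of unbounded order on $E$.
After stating this result,
Chen and Zhu remark that the same statement
is expected but not known for K3 surfaces over number fields,
and that it is not clear even for the curves constructed in \cite{LL}.
A rational curve on a K3 surface has no evident distinguished point,
and the usual ways of making new curves out of old ones
do not enlarge the field.

\begin{example}
The Picard group and the automorphisms of $\bar S$
are defined over a finite extension $k'$ of $k$.
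A smooth rational curve is determined by its class,
so all smooth rational curves are defined over $k'$,
even when there are infinitely many of them.
Likewise, all curves in the $\Aut(\bar S)$-orbit of a rational curve $C$
are defined over $k'(C)$.
\end{example}

A distinguished point can appear, however, after reduction modulo a prime.

\begin{example}\label{ex_two}
Let $k$ be a number field, $H$ a polarization of $S$
and $X$ the reduction of $S$ at a large prime.
Assume that $X$ is not uniruled and that $|H|$ has a member $R_1+R_2$ on $X$,
where $R_1$ and $R_2$ are distinct rational curves
whose classes do not come from $\bar S$.
Glue the normalizations of $R_1$ and $R_2$ over a point $x\in R_1\cap R_2$.
By the method of \cite{BHT},
the resulting stable map is the reduction of a rational curve $C$ on $\bar S$.
The point $x$ is the image of the only node of this reduction,
and so it is determined by $C$.
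Thus $[k(C):k]$ is at least the degree of $x$ over the residue field.
\end{example}

We will show that, at a suitable prime,
points of arbitrarily large degree can be singled out in this way.
This gives our main theorem.

\begin{theorem}\label{theorem_main}
Let $S$ be a K3 surface over a finitely generated field $k$
of characteristic $0$,
and let $C$ run over the rational curves on $\bar S$.
\begin{enumerate}
\item
The degrees $[k(C):k]$ are unbounded.
\item
If $k$ is a number field,
there are infinitely many finite places $v$ of $k$
such that the places of the fields $k(C)$ above $v$
have unbounded residue degrees.
\end{enumerate}
\end{theorem}

Two ideas in the proof come from \cite{BHT} and \cite{LL}:
lifting a rigid reducible stable map
from a prime at which the Picard number jumps,
and using a chain of copies of a fixed curve to make a stable map rigid.
For even Picard number,
such primes are provided by \cite{SSTT} and \cite{Tay}.
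What we add is control of the nodes.
We arrange that all nodes lie over a fixed finite field,
apart from those over one point of large degree,
which is produced by an automorphism of the reduction.
For some surfaces every such reduction is supersingular.
Rational curves can then move,
and we need a further argument to find transversal intersections.

The paper is arranged as follows.
Section 2 collects known facts on K3 surfaces and stable maps.
Section 3 contains the proof of Theorem \ref{theorem_main}.
In Section 4, we describe the places in (2) for some surfaces,
and deduce the analogue of (1) for Enriques surfaces.

\section{K3 surfaces and stable maps}

All K3 surfaces are projective, and $\rho$ denotes the Picard number.
A general reference is \cite{H}.
Throughout, $p\geq 5$ is a prime, $\FF$ is an algebraic closure of $\FF_p$
and $X$ is a K3 surface over $\FF$.
The normalization of a curve $R$ is written $R^\nu$.

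\subsection{Rational curves, Picard lattices and automorphisms}

\begin{theorem}\label{thm_curves}
(1) (Bogomolov--Mumford; see \cite[Theorem 1.1]{LL})
On a K3 surface over an algebraically closed field,
every nonzero effective divisor is linearly equivalent
to a sum of rational curves.

(2) (\cite{CGL})
A K3 surface over an algebraically closed field of characteristic $0$
contains rational curves of arbitrarily large degree.
\end{theorem}

The Tate conjecture holds for K3 surfaces over finite fields
of characteristic $p$ (\cite{MP}).
In particular $\rho(X)$ is even,
and $X$ has finite height unless $\rho(X)=22$.
We also recall that $\Aut(X)\to O(\Pic X)$ has finite kernel.

\begin{theorem}\label{thm_charp}
(1) (\cite{Ar}; see \cite[Chapter 17]{H})
If $X$ is uniruled, then $\rho(X)=22$.
If $\rho(X)=22$, then the discriminant group of $\Pic X$
is $(\ZZ/p)^{2\sigma}$ with $1\leq\sigma\leq 10$.

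(2) (\cite{LM})
If $\rho(X)<22$, there is a K3 surface $X_1$
over an algebraically closed field of characteristic $0$
with $\Pic X_1\cong\Pic X$ such that $\Aut(X_1)$ injects into $\Aut(X)$.
\end{theorem}

\begin{theorem}[Nikulin, Vinberg, Piatetski-Shapiro--Shafarevich;
see {\cite[Chapter 15]{H}}]\label{thm_aut}
Consider K3 surfaces over algebraically closed fields of characteristic $0$
which have finite automorphism group.
Only finitely many lattices of rank at least $3$
occur as their Picard lattices.
A lattice of rank $2$ which occurs contains
a nonzero vector of square $0$ or $-2$.
\end{theorem}

An infinite subgroup of $GL_n(\ZZ)$ has an element of infinite order.
So, if $\rho(X)<22$ and $\Pic X$ is not one of the lattices
which occur in Theorem \ref{thm_aut},
then $X$ has an automorphism of infinite order.

\subsection{Reductions of a K3 surface over a number field}

Let $S$ be a K3 surface over a number field $k$.
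For a place $v$ of good reduction and residue characteristic at least $5$,
let $X_v$ be the geometric special fiber.
We regard $\Pic\bar S$ as a sublattice of $\Pic X_v$.

\begin{theorem}\label{thm_jump}
(1) (\cite{SSTT}, \cite{Tay})
There are infinitely many $v$ with $\rho(X_v)>\rho(\bar S)$.

(2)
Assume that $\rho(\bar S)=1$,
and let $E$ be the field of Hodge endomorphisms
of the transcendental part of $H^2$.
Then $\rho(X_v)\geq 1+[E:\QQ]$ for all $v$ (\cite[Theorem 1]{Ch}).
If $E=\QQ$, then for each prime $\ell$
the image of $\Gal(\bar k/k)$ is open in the orthogonal group
of the primitive part of $H^2(\bar S,\QQ_\ell(1))$
(\cite{Z}, \cite{An}, \cite{Bo}).
\end{theorem}

\subsection{Rigid stable maps and their lifts (\cite{BHT}, \cite{LL})}

All stable maps in this paper have genus $0$.
A stable map $f:T\to X$ is called \emph{rigid}
if it is an isolated point of the moduli space of stable maps to $X$.
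We use the lifting theorem in the following form,
and recall its proof.

\begin{proposition}\label{prop_lift}
Let $\cS$ be a smooth projective scheme over $W=W(\FF)$
with special fiber $X$.
Let $f:T\to X$ be a rigid stable map and $L=\cO_X(f_*T)$.
Assume that $L$ extends to $\cS$,
and that $L.H$ is prime to $p$ for some $H\in\Pic X$.
Then $f$ lifts to a stable map to $\cS$
over the ring of integers of a finite extension of $W[1/p]$.
\end{proposition}

\begin{proof}
The universal deformation ring of $X$ is $\Lambda=W[[t_1,\dots,t_{20}]]$,
and the locus where $L$ extends is defined by one equation $e$ (\cite{De}).
The class of $L$ in $H^1(X,\Omega^1_X)$ is nonzero since $p\nmid L.H$.
Hence $\Lambda/(e)$ is a power series ring over $W$ in $19$ variables.

Let $\Lambda_f$ be the deformation ring of the pair $(X,f)$.
Stable maps to a K3 surface have expected dimension $-1$,
so $\dim\Lambda_f\geq 20$.
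Since $f$ is rigid, $\Lambda_f$ is finite over $\Lambda$.
For any deformation of $f$,
the determinant of $Rf_*\cO_T$ extends $L$,
so $e$ vanishes in $\Lambda_f$.
It follows that $\Spec\Lambda_f\to\Spec\Lambda/(e)$ is finite and surjective.
Pulling back by the $W$-point which defines $\cS$,
we get a formal lift over a finite extension of $W$.
It is algebraic by Grothendieck's existence theorem.
\end{proof}

\section{Proof of the main theorem}

\subsection{Simple stable maps}

We begin with a criterion for rigidity.
A \emph{branch} on $X$ is a pair $(R,a)$
of a rational curve $R$ and a point $a\in R^\nu$.
Its \emph{center} is the image of $a$ in $X$.

\begin{definition}
A stable map $f:T\to X$ is \emph{simple} if the following hold.
\begin{enumerate}
\item
Each non-contracted component of $T$ is the normalization of its image.
\item
At a node joining two non-contracted components,
the two branches on $X$ are distinct.
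\item
Each contracted component meets exactly three other components.
These are not contracted, and they give three distinct branches on $X$.
\end{enumerate}
If $f$ has no contracted component and $t\in T$,
we write $\delta_t$ for the dimension of the cokernel of
$\hat\cO_{X,f(t)}\to\hat\cO_{T,t}$.
\end{definition}

Different components of $T$ may have the same image.
At a smooth point of $T$,
the number $\delta_t$ is the $\delta$-invariant of the branch.
At a node where two smooth branches meet transversally, it is $0$.

The next lemma is a form of Tate's theorem on genus change (\cite{Ta}).
It is essentially contained in \cite{IIL},
but we need the statement for a single branch.

\begin{lemma}\label{lem_moving}
Let $\Omega$ be an algebraic closure of the function field of a curve over $\FF$,
and $\Gamma\subset X_\Omega$ a rational curve which is not defined over $\FF$.
Then some branch of $\Gamma$ has $\delta$-invariant at least $(p-1)/2$.
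\end{lemma}

\begin{proof}
Let $B$ be the normalization of the closure of $[\Gamma]$
in the Hilbert scheme of $X$, and $K=\FF(B)$.
Let $Y\to B$ be a resolution of the universal curve.
The map from $B$ to the Hilbert scheme is generically unramified,
so $Y\to X$ is generically \'etale, and $K_Y$ is effective.
Thus the regular curve $Y_K$ has positive arithmetic genus.
Since $Y_\Omega$ is a rational curve, $Y_K$ is not smooth.

Take a non-smooth point of $Y_{K^s}$, where $K^s$ is the separable closure.
It is a regular point,
so its residue field is a nontrivial purely inseparable extension of $K^s$.
There is one point of $Y_\Omega$ above it.
This point is a unibranch plane singularity,
and the colength $\tau>0$ of its Jacobian ideal is divisible by $p$.

Let $\cO\subset\tilde\cO=\Omega[[s]]$ be its complete local ring
and the normalization,
and assume that $\delta=\dim\tilde\cO/\cO$ is less than $(p-1)/2$.
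The number $\tau$ is the colength of $\cO\,d\cO$ in the dualizing module,
and $\tilde\cO\,ds$ has colength $\delta$ there.
The multiplicity $e$ satisfies $e\leq\delta+1<p$,
and the conductor is $s^{2\delta}\tilde\cO$.
Hence $\cO\,d\cO$ contains $s^{2\delta+e-1}\tilde\cO\,ds$,
where $2\delta+e-1<2p-1$.
So $\tilde\cO\,ds/\cO\,d\cO$ is spanned by
the image of $d:\tilde\cO/\cO\to\tilde\cO\,ds/\cO\,d\cO$ and by $s^{p-1}ds$.
This gives $\tau\leq 2\delta+1<p$, a contradiction.

Therefore $\delta\geq(p-1)/2$.
The map $Y_\Omega\to\Gamma$ is birational,
and the ring of the corresponding branch of $\Gamma$ is contained in $\cO$.
\end{proof}

\begin{proposition}\label{prop_rigid}
A simple stable map $f:T\to X$ is rigid in each of the following cases.
\begin{itemize}
\item[(a)] $X$ is not uniruled.
\item[(b)] $f$ has no contracted component,
and $\delta_t<(p-1)/2$ for all $t\in T$.
\end{itemize}
\end{proposition}

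\begin{proof}
Let $\cT\to X$ be a family of stable maps over a smooth curve $B$
whose fiber over $0\in B$ is $f$.
After a base change, the components and nodes of the geometric generic fiber
are defined over $\FF(B)$.

We first show that the image of each of these components is defined over $\FF$.
This is clear in case (a).
In case (b), consider the cokernel of
$\hat\cO_{X\times B,(f(t),0)}\to\hat\cO_{\cT,t}$ for $t\in T$.
By Nakayama's lemma it is generated by $\delta_t$ elements over $\hat\cO_{B,0}$.
Hence $\delta_{t'}\leq\delta_t$ for any point $t'$
of the geometric generic fiber which specializes to $t$.
So all branches of the image have $\delta$-invariant less than $(p-1)/2$,
and Lemma \ref{lem_moving} applies.

Let $\cT'$ be the closure of a non-contracted component of the generic fiber,
and $T'\subset T$ its fiber over $0$, which is connected.
The surface $\cT'$ is normal and maps onto a rational curve $R\subset X$,
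so the map factors through $R^\nu$.
If $T'$ had more than one non-contracted component,
two of them would meet or would be joined by a contracted component,
and they would give the same branch there.
This is excluded.
Thus $T'$ has one non-contracted component,
and the generic fiber of $\cT'$ maps isomorphically to $R^\nu$.

Suppose that two non-contracted components of the generic fiber
meet, or are joined by a contracted component.
The two points of attachment give a point of $R^\nu\times_X R'^\nu$
which specializes to a pair of distinct branches.
Such pairs are isolated points of this fiber product,
so the points of attachment are constant.

It follows that $T'$ contains no contracted component.
Otherwise the two remaining nodes on that component
would deform to two distinct points of $R^\nu$
which are constant and have the same limit.
Hence every node of $T$ persists.
All points of attachment are constant,
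and contracted components have three special points,
so the geometric generic fiber is isomorphic to $f$.
\end{proof}

\subsection{Preparation}\label{sec_prep}

Let $S$ and $k$ be as in Theorem \ref{theorem_main},
and fix an ample class $H$.

\begin{definition}
A \emph{cycle} is a union $Z$ of distinct rational curves
$Z_i$ ($i\in\ZZ/s$, $s\geq 1$)
together with points $a_i\neq b_i$ on $Z_i^\nu$,
such that $(Z_i,b_i)$ and $(Z_{i+1},a_{i+1})$
are distinct branches with the same center.
\end{definition}

\begin{lemma}
There is a connected finite union $D$ of rational curves on $\bar S$
which contains a cycle $Z$ and the support of an ample divisor.
\end{lemma}

\begin{proof}
By Theorem \ref{thm_curves},
there is a union $D_0$ of more than $\rho(\bar S)$ rational curves
which contains the support of an ample divisor.
It is connected,
and there is a nonconstant rational function $u$
whose divisor is supported on $D_0$.
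Curves on which $u$ is constant have bounded degree.
So there is a rational curve $Z_1\not\subset D_0$ on which $u$ is nonconstant.
Let $a_1$ and $b_1$ be a zero and a pole of $u$ on $Z_1^\nu$.
Their centers lie on $D_0$.
If the centers coincide, then $Z_1$ is a cycle.
If not, we complete $Z_1$ to a cycle
by a shortest sequence of components of $D_0$ joining them.
Take $D=D_0\cup Z_1$.
\end{proof}

The theorem is not affected by a finite extension of $k$.
So we assume that $P:=\Pic\bar S$ is equal to $\Pic S$,
that the components of $D$ are images of birational maps from $\PP^1_k$,
and that the points $a_i$ and $b_i$ are $k$-rational.

Choose a smooth finitely generated $\ZZ$-algebra $A$ with fraction field $k$
and a smooth projective model of $(S,H)$ over $A$.
After localizing $A$, we may assume the following.
\begin{itemize}
\item
In every geometric fiber, the components of $D$ remain distinct rational curves,
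and $Z$ remains a cycle.
\item
Every residue characteristic $p>0$ is larger than $Z.H$,
than $2(p_a(D)+r)+1$, where $r$ is the number of components of $D$,
and than an absolute constant $p_0\geq 37$
which will be fixed in Lemma \ref{lem_lattice}.
\end{itemize}

Fix a homomorphism $A\to\FF_q\subset\FF$, and let $X$ be the fiber over $\FF$.
We write $D$, $Z$ and $H$ also for their reductions,
and regard $P$ as a sublattice of $\Pic X$.
The sum of the $\delta$-invariants of $D\subset X$ is $p_a(D)+r-1$,
which is less than $(p-1)/2$.

The homomorphism lifts to an injection $A\to W(\FF_q)$.
Indeed, take \'etale coordinates on $\Spec A$ near the given point,
and send them to algebraically independent elements with the given residues.
Thus $k$ is a subfield of $K_q:=W(\FF_q)[1/p]$,
and we fix an embedding $\bar k\subset\bar K_q$.
We are free to enlarge $\FF_q$, and we assume that $\Sing D\subset X(\FF_q)$.

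For a rational curve $C$ on $\bar S$,
the normalization $C^\nu\to\bar S$ has a unique stable reduction,
which is a stable map to $X$.
Let $\Sigma_C\subset X(\FF)$ be the set of images of its nodes.

\begin{lemma}\label{lem_galois}
Assume that $x\in\Sigma_C\subset X(\FF_q)\cup\{x\}$.
Then the residue field of $K_q\cdot k(C)$ contains $\FF_q(x)$.
In particular, $[k(C):k]\geq[\FF_q(x):\FF_q]$.
\end{lemma}

\begin{proof}
By the uniqueness of the stable reduction,
the absolute Galois group of $K_q\cdot k(C)$ preserves $\Sigma_C$.
It fixes the points of $X(\FF_q)$, so it fixes $x$.
\end{proof}

Let us say that a point $x\in X(\FF)$ is \emph{realized}
if there is a rational curve $C$ as in this lemma.
Our task is to find realized points of arbitrarily large degree
for a fixed $q$.
Since there are only finitely many points of bounded degree,
it is enough to find a realized point outside any given finite set.

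\subsection{Gluing}

\begin{definition}
A \emph{tail} is a simple stable map $B\to X$ without contracted components,
whose domain is a chain,
together with a smooth point of $B$ on an end component
whose image is not contained in $D$.
We require this point to map into $D$,
and call its image the \emph{root} of $B$.
We denote by $[B]\in\Pic X$ the class of the image cycle.

A tail is \emph{transversal} if it is a smooth rational curve on $X$
whose root is a smooth point of $D$ at which it meets $Z$ transversally.
\end{definition}

\begin{proposition}\label{prop_glue}
Let $B_1,\dots,B_m$ be tails, not necessarily distinct,
and let $x$ be the root of $B_1$.
Assume the following.
\begin{enumerate}
\item
$[B_1]+\dots+[B_m]\in P$ and $[B_1]\notin P$.
\item
$x\notin X(\FF_q)$,
and the roots and the images of the nodes of all $B_j$
lie in $X(\FF_q)\cup\{x\}$.
\item
Either $X$ is not uniruled, or all $B_j$ are transversal.
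\end{enumerate}
Then $x$ is realized.
\end{proposition}

\begin{proof}
Let $n$ be $2m$ or $2m+1$.
Go $n$ times around the cycle $Z$,
taking a new copy of $Z_i^\nu$ at each step
and gluing its point $b_i$ to the point $a_{i+1}$ of the next copy.
This gives a simple stable map from a chain $T_0$, of class $n[Z]$.

We attach $B_j$ to the $2j$-th turn of $T_0$.
Let $x_j$ be its root.
If $x_j\notin Z$,
take a shortest sequence of components of $D$ leading from $Z$ to $x_j$,
and lengthen $B_j$ by the chain of their normalizations.
By minimality, none of these components lies in $Z$,
and the two points of attachment on each of them are distinct.
In either case we now have a chain
which starts with a branch $\beta$, not a branch of $Z$, with center on $Z$.
Choose a point of the $2j$-th turn over this center.
If it is a smooth point of $T_0$, glue $\beta$ to it.
If it is a node, insert a contracted component at the node
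and glue $\beta$ to that component.

In this way we get a simple stable map $f:T\to X$
whose nodes map to $X(\FF_q)\cup\{x\}$.
If all tails are transversal, no component is contracted,
and $\delta_t$ is either $0$ or bounded by a $\delta$-invariant of $D$.
So $f$ is rigid by Proposition \ref{prop_rigid}.
Its class $L$ lies in $P$ by (1).
Since $p\nmid Z.H$, we can choose $n$ so that $p\nmid L.H$.
By Proposition \ref{prop_lift}, $f$ lifts to a stable map from a curve $\cT$.
We extend the base so that the components and nodes
of the geometric generic fiber are defined over it.

Let $t$ be the node of $T$ at which $B_1$ is attached.
It maps to $x$, which is a smooth point of $D$,
so it joins two non-contracted components.
If $t$ were the limit of a node of the generic fiber,
then $B_1$ would lift and we would have $[B_1]\in P$.
Hence $t$ is a node of the special fiber $T'$
of one irreducible component $\cT'$ of $\cT$.

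Let $C$ be the image of the generic fiber of $\cT'$.
It is a rational curve, so it is defined over $\bar k$.
The generic fiber of $\cT$ is a rigid stable map, since $f$ is rigid.
A cover of $C^\nu$ of degree $d\geq 2$ moves in a family
of dimension at least $2d-2$,
even if the images of some marked points are kept fixed.
So the generic fiber of $\cT'$ is the normalization of $C$,
and the stable reduction of $C^\nu$ is the stabilization of $f|_{T'}$.
The node $t$ survives in the stabilization,
and all its nodes map to images of nodes of $T$.
Thus $x\in\Sigma_C\subset X(\FF_q)\cup\{x\}$.
\end{proof}

\subsection{Reductions with an automorphism of infinite order}

The following lemma is our source of points of large degree.
It depends on the fact that we work over $\FF$.

\begin{lemma}\label{lem_jets}
Let $g$ be an automorphism of $X$, $\Gamma$ a curve
and $R\not\subset\Gamma$ an irreducible curve.
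Assume that $g^i(R).\Gamma\to\infty$ as $i\to\infty$.
Let $E\subset X(\FF)$ be a finite set and $i_0$ a positive integer.
Then there is a multiple $i$ of $i_0$ such that
$g^i(R)$ is not contained in $\Gamma$ and meets $\Gamma$ outside $E$.
\end{lemma}

\begin{proof}
Let $N>R.\Gamma$.
The automorphism $g$ and the points of $E$ are defined over a finite field.
So we may replace $i_0$ by a multiple and assume that
$g^{i_0}$ fixes each $y\in E$
and acts trivially on $\cO_{X,y}/\mathfrak{m}_y^N$.
The ideal of $R\cap\Gamma$ at $y$ contains $\mathfrak{m}_y^{N-1}$.
By Nakayama's lemma, it is equal to the ideal of $g^i(R)\cap\Gamma$ at $y$
whenever $i_0$ divides $i$.
Thus the points of $E$ contribute at most $R.\Gamma$ to $g^i(R).\Gamma$.
For large $i$, this intersection number is larger than $R.\Gamma$
and than the intersection number of $\Gamma$ with any of its components.
\end{proof}

\begin{proposition}\label{prop_finite}
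Assume that $\rho(X)<22$, that $P\neq\Pic X$,
and that $X$ has an automorphism $g$ of infinite order.
Then, after enlarging $\FF_q$, there are infinitely many realized points.
\end{proposition}

\begin{proof}
Any class becomes effective after adding a multiple of $H$.
So, by Theorem \ref{thm_curves} (1),
there are rational curves $R_1,\dots,R_l$
whose classes generate $\Pic(X)/P$ as a monoid.
We may assume that none of them is contained in $D$.
Each meets $D$, and we make it a tail by choosing a point over $D$.

Rational curves generate $\Pic X$,
so there is a rational curve $R$ whose class has an infinite orbit under $g$.
Replacing $R$ by some $g^i(R)$, we may assume that $R\not\subset D$.
The degree of $g^i(R)$ tends to infinity, and hence so does $g^i(R).D$.

The union of all rational curves on $X$ is connected.
Take a shortest sequence of rational curves, each meeting the next,
which starts with $R$ and ends with a curve whose class is not in $P$.
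Their normalizations form a simple stable map $B\to X$ from a chain,
and $[B]\notin P$.
Choose $M\geq 1$ with $[B]\notin P+M\Pic X$,
and $i_0\geq 1$ such that $g^{i_0}$ acts trivially on $\Pic(X)/M\Pic X$.

Enlarge $\FF_q$ so that $g$, the roots of $R_1,\dots,R_l$
and the images of the nodes of $B$ are defined over $\FF_q$.
Let $E$ be any finite set containing $X(\FF_q)$.
By Lemma \ref{lem_jets}, there is a multiple $i$ of $i_0$
such that $g^i(R)\not\subset D$ meets $D$ at a point $x\notin E$.
Then $B_1=g^i(B)$ is a tail with root $x$.
Its class is not in $P$, and its nodes map to $X(\FF_q)$.
Choose $B_2,\dots,B_m$ among $R_1,\dots,R_l$ so that $\sum[B_j]\in P$.
Since $X$ is not uniruled, $x$ is realized by Proposition \ref{prop_glue}.
\end{proof}

\subsection{Supersingular reductions}

In this subsection we assume that $\rho(X)=22$, and write $N=\Pic X$.
We need a large supply of transversal tails,
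and we get them from elliptic fibrations.

A primitive nef class $F\neq 0$ with $F^2=0$
is the fiber class of an elliptic fibration $\pi:X\to\PP^1$,
possibly without a section.
We call such an $F$ an \emph{elliptic class}.
Let $J\to\PP^1$ be the Jacobian fibration and $K=\FF(\PP^1)$.
Then $J$ is a K3 surface with $\rho(J)=22$
and with the same types of fibers,
and $J(K)$ acts on $X$ by translations (\cite[Chapter 11]{H}).

\begin{lemma}\label{lem_rank}
(1)
Every extremal ray of the nef cone of $X$ is isotropic.

(2)
For every elliptic class $F$, the group $J(K)$ is infinite.
Let $\tau$ be the translation by an element of infinite order,
and let $c$ be an effective class with $c.F>0$.
Then $\tau^i(c).H\to\infty$,
and the ray of $\tau^i(c)$ converges to that of $F$.
\end{lemma}

\begin{proof}
A root lattice of rank at most $21$ has discriminant prime to $p$.

(1)
The nef cone is locally polyhedral inside the positive cone.
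An extremal ray of positive square would be orthogonal
to a root sublattice of rank $21$.
But the form on $N/pN$ has rank $22-2\sigma\leq 20$.

(2)
If $J(K)$ were finite,
$\Pic J$ would contain the sum of a hyperbolic plane and a root lattice
with finite index.
This is impossible, since $p$ divides the discriminant of $\Pic J$.

No positive power of $\tau$ fixes $c$,
for it would fix a class $c+nF$ of positive square
and would have finite order.
So the classes $\tau^i(c)$ are distinct, and their degrees tend to infinity.
Their squares and their products with $F$ are constant.
Hence any limit of their rays is isotropic and orthogonal to $F$.
\end{proof}

\begin{definition}
An elliptic class is \emph{good} if its fibration has nonconstant $j$-invariant
and there is a smooth rational curve on $X$ which is separable over the base.
\end{definition}

\begin{lemma}\label{lem_dense}
Let $F_0\in N$ be a primitive isotropic vector.
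Every extremal ray of the nef cone is the limit
of a sequence of distinct rays spanned by elliptic classes
in the orbit $O(N)F_0$.
\end{lemma}

\begin{proof}
We may assume that $F_0.H>0$.
Any $F\in O(N)F_0$ with $F.H>0$ is carried to an elliptic class $F'$
by reflections in smooth rational curves,
in such a way that $F-F'$ is effective or zero.
Let $\xi$ span an extremal ray. It is isotropic by Lemma \ref{lem_rank}.

Assume that the ray is not rational.
The quotient of the hyperbolic space of $N_\RR$ by $O(N)$ has finite volume,
and its cusps come from the rational isotropic rays.
So a geodesic $y_t=e^t\xi+e^{-t}\xi'$ returns to a compact part of the quotient
for a sequence $t_n\to\infty$ (see \cite{Bw}).
Hence there are $F_n\in O(N)F_0$ with $F_n.H>0$ such that $F_n.y_{t_n}$ is bounded,
and then $F_n.\xi\to 0$.
Since $\xi$ is nef, we also have $F_n'.\xi\to 0$.
As $F_n'.H\geq 1$, the rays of $F_n'$ converge to that of $\xi$.

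If the ray is rational, we may take $\xi$ to be an elliptic class.
If $F\neq\xi$ is an elliptic class in $O(N)F_0$,
apply Lemma \ref{lem_rank} (2) to the fibration of $\xi$ and to $c=F$.
This shows first that every extremal ray lies in the closure
of the set of rays of elliptic classes in $O(N)F_0$.
So there are at least two such classes,
and we can always choose $F\neq\xi$.
\end{proof}

\begin{lemma}\label{lem_lattice}
If $p_0$ is large enough,
there is a primitive isotropic vector $F_0\in N$
such that every elliptic class in $O(N)F_0$ is good.
\end{lemma}

\begin{proof}
The lattice $N$ is unique in its genus (\cite[Corollary 1.13.3]{N}).
So a nondegenerate lattice embeds into $N$
if it does so over $\RR$ and over every $\ZZ_\ell$ (\cite[102:5]{O}).
Let $U$ be the hyperbolic plane.
For $\ell\neq p$, the lattice $N\otimes\ZZ_\ell$ contains $U^{10}$,
and any even lattice of rank $n$ embeds into $U^n$.
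The lattice $N\otimes\ZZ_p$ has a unimodular summand $N_1$ of rank $n=22-2\sigma$.

Assume that $\sigma\leq 5$.
Then $n\geq 12$, and $U\oplus A_9(-1)$ embeds into $N$.
Let $F_0$ be a primitive isotropic vector of $U$.
The fibration of an elliptic class in $O(N)F_0$ has a section
and a fiber with at least $10$ components.
Such a fiber is a pole of the $j$-invariant, so the class is good.

Assume that $\sigma\geq 6$, so that $2\leq n\leq 10$.
Let $\nu$ be the least quadratic nonresidue modulo $p$.
It is a prime less than $\sqrt p+1$.
Put $m_1=1$, and choose distinct primes $m_2,\dots,m_n$
between $5$ and $37$, different from $\nu$.
Let $\Lambda$ be the lattice with orthogonal basis $e_1,\dots,e_n$
and $e_i^2=-2m_i$.
Replacing $m_n$ by $\nu m_n$ if necessary,
we have $\Lambda\otimes\ZZ_p\cong N_1$, and so $\Lambda$ embeds into $N$.
We choose $p_0$ so large that $2|\det\Lambda|<p$.
The complement of $\Lambda$ is indefinite of rank at least $12$,
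so it contains a primitive isotropic vector $F_0$.

Let $\delta\in F_0^\perp$ have square $-2$.
The Gram determinant of $e_1,\dots,e_n,\delta$ is divisible by $p$,
and its absolute value is at most $2|\det\Lambda|$.
So it is $0$, and $\delta\in\Lambda_\QQ+\QQ F_0$.
Therefore
\[
\sum_{i=1}^n\frac{(\delta.e_i)^2}{m_i}=4.
\]
The $m_i$ are squarefree and pairwise coprime,
so $m_i$ divides $\delta.e_i$.
As $m_i\geq 5$ for $i\geq 2$, we get $\delta\in\pm e_1+\ZZ F_0$.

Let $F\in O(N)F_0$ be an elliptic class and $\pi$ its fibration.
By what we have seen, $\pi$ has exactly one reducible fiber,
which is of type $I_2$ or $III$.
One fiber of type $III$ and some fibers of type $II$
cannot have total Euler number $24$.
So $\pi$ has a multiplicative fiber, and $j$ is nonconstant.

By Lemma \ref{lem_dense} there is another elliptic class in $O(N)F_0$.
Its reducible fiber contains a smooth rational curve $R$ with $R.F>0$.
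Suppose that $\pi|_R$ is inseparable.
Then $d\pi$ maps $\pi^*\Omega^1_{\PP^1}|_R$ to the conormal bundle $\cO(2)$ of $R$.
All fibers of $\pi$ are reduced,
so the zero scheme of $d\pi$ on $X$ is finite of length $24$.
Counting zeros on $R$, we get $2+2R.F\leq 24$.
This contradicts $R.F\geq p$. Hence $F$ is good.
\end{proof}

The next lemma uses the $p$-descent map of \cite{V}.
Tangencies of this kind are studied in \cite{UV}.

\begin{lemma}\label{lem_transvection}
Let $F$ be a good class,
and let $s\in J(K)$ be an element of infinite order which is not in $pJ(K)$.
For a smooth fiber $J_b$, let $m_b$ be the order of $s(b)\in J_b(\FF)$.
Then, for all but finitely many $b$,
the section $m_bs$ meets the zero section transversally over $b$.
\end{lemma}

\begin{proof}
The $j$-invariant has degree at most $24<p$, so it is not a $p$-th power.
Therefore $J(K^s)$ has no point of order $p$;
otherwise $J$ would be the Frobenius twist of its quotient by that point.
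It follows that $s\notin pJ(K^s)$,
since a point $s_0$ with $ps_0=s$ would be unique and hence defined over $K$.

Write $[p]$ as the composite of the Frobenius map $J\to J^{(p)}$
and the Verschiebung $V:J^{(p)}\to J$.
We work over an open subset of $\PP^1$ on which $J$ has a Weierstrass equation
$y^2=x^3+a_4x+a_6$ with ordinary smooth fibers.
There $V$ is \'etale.
The coefficients $a_4^p$ and $a_6^p$ of $J^{(p)}$ have zero differential,
so $\omega=dx/2y$ is a $1$-form on the total space of $J^{(p)}$.
For sections $u$ of $J^{(p)}$ over an \'etale open set,
the map $u\mapsto u^*\omega$ is additive.
Two sections through the same point over $b$ are tangent
if and only if their forms $u^*\omega$ agree at $b$.
If $u^*\omega$ is identically zero,
the coordinates of $u$ are $p$-th powers,
so $u$ is the Frobenius image of a point of $J(K^s)$.

Hence $u^*\omega$ is not identically zero if $V(u)=s$,
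or if $V(u)=0$ and $u\neq 0$.
There are finitely many such $u$,
and we discard the points $b$ over which one of these forms vanishes.

For a remaining point $b$, put $m=m_b$,
and let $u$ be a local section with $V(u)=s$.
Let $\kappa$ be the local section of $\ker V$ through $mu(b)$.
Then $ms$ is tangent to the zero section over $b$
if and only if $m\,u^*\omega=\kappa^*\omega$ at $b$.
If $p\nmid m$, we can choose $u$ so that $\kappa=0$,
and the equality fails.
If $p\mid m$, then $\kappa\neq 0$.
Indeed, otherwise $(m/p)u(b)$ would be killed by $p$, hence by $V$,
and we would have $(m/p)s(b)=0$.
So the equality fails in this case too.
\end{proof}

\begin{lemma}\label{lem_tails}
Let $F$ be a good class such that $Z$ is not contained in a fiber,
and let $E\subset X(\FF)$ be a finite set.
Then there are a point $x\notin E$
and a sequence of transversal tails with root $x$
whose rays converge to that of $F$.
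\end{lemma}

\begin{proof}
Take $s$ as in Lemma \ref{lem_transvection}, and let $\tau$ be the translation by $s$.
Let $\Gamma$ be a component of $Z$ with $\Gamma.F>0$,
and $R\neq\Gamma$ a smooth rational curve which is separable over the base.
Such an $R$ exists, since we may apply $\tau$ to it.
Enlarge $E$ so that it contains $\Sing D$,
and all points of $\Gamma$ lying over a singular fiber,
a branch point of $\pi|_R$,
or one of the exceptions in Lemma \ref{lem_transvection}.

We have $\tau^i(R).\Gamma\to\infty$ by Lemma \ref{lem_rank}.
By Lemma \ref{lem_jets}, some $\tau^i(R)$ meets $\Gamma$ at a point $x\notin E$.
Let $b=\pi(x)$ and $m=m_b$.
The automorphism $\tau^m$ fixes the fiber over $b$ pointwise.
By Lemma \ref{lem_transvection}, it acts on $T_xX$
as a nontrivial transvection along the fiber.
The curves $\tau^{i+nm}(R)$ pass through $x$ and are transversal to the fiber,
so two consecutive ones have different tangent lines at $x$.
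Thus infinitely many of them are transversal to $\Gamma$ at $x$.
\end{proof}

\begin{proposition}\label{prop_ss}
Assume that $\rho(X)=22$.
Then, after enlarging $\FF_q$, there are infinitely many realized points.
\end{proposition}

\begin{proof}
A negative definite configuration of curves on $X$ is of type $ADE$
and contains no cycle.
So $Z$ lies in a fiber of at most one elliptic fibration.
By Lemmas \ref{lem_dense} and \ref{lem_lattice},
the good classes to which Lemma \ref{lem_tails} applies
generate a convex cone whose closure is the nef cone.
Therefore there are transversal tails $R_1,\dots,R_l$
such that $H$ lies in the interior of the cone generated by their classes.
Enlarge $\FF_q$ so that their roots lie in $X(\FF_q)$.

Since $P$ has rank at most $20$,
one of these good classes $F$ does not lie in $P_\RR$.
Let $E$ be any finite set containing $X(\FF_q)$.
By Lemma \ref{lem_tails}, there is a transversal tail $R$
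with root $x\notin E$ and $[R]\notin P$.
For large $n$, the class $nH-[R]$ lies in the cone generated by the $[R_i]$.
Clearing denominators, we get
\[
m_0[R]+m_1[R_1]+\dots+m_l[R_l]=m_0nH
\]
with integers $m_0>0$ and $m_i\geq 0$.
Apply Proposition \ref{prop_glue}
to $m_0$ copies of $R$ and $m_i$ copies of $R_i$, with $B_1=R$.
It shows that $x$ is realized.
\end{proof}

\subsection{Choice of the place}

Let $S'$ be a K3 surface over a number field $k'$.
We call a place $v$ of good reduction \emph{suitable}
if $\rho(X_v)>\rho(\bar S')$
and if either $\rho(X_v)=22$ or $X_v$ has an automorphism of infinite order.

\begin{proposition}\label{prop_place}
(1)
All but finitely many of the places with
$\rho(X_v)>\rho(\bar S')$ and $\rho(X_v)\geq 3$ are suitable.

(2)
There are infinitely many suitable places.
\end{proposition}

\begin{proof}
Let $H$ be an ample class on $S'$.

(1)
By Theorems \ref{thm_charp} and \ref{thm_aut},
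it suffices to show that a given lattice $\Lambda$ of rank larger than $\rho(\bar S')$
is isometric to $\Pic X_v$ for only finitely many $v$.
The vectors of square $H^2$ in $\Lambda$ form finitely many orbits under $O(\Lambda)$.
So, by the Riemann--Roch theorem, there is a number $d$
such that $\Pic X_v$ is generated by effective divisors of degree at most $d$
for all these $v$.
The relative Hilbert scheme of divisors of degree at most $d$
on a model of $S'$ is of finite type,
and hence flat outside finitely many places.
At any other place these divisors lift to characteristic $0$,
which is impossible since $\rho(X_v)>\rho(\bar S')$.

(2)
By (1) and Theorem \ref{thm_jump},
it remains to treat the case $\rho(\bar S')=1$ and $E=\QQ$.
Choose an odd prime $\ell\nmid H^2$ such that $-2H^2$ is not a square modulo $\ell$.
Write
\[
H^2(\bar S',\ZZ_\ell(1))=\ZZ_\ell H\oplus T,
\]
where $T=H^\perp$ is unimodular of rank $21$.
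Choose a primitive vector $w\in T$ such that $w^2$ has valuation $1$.
The image of the Galois group is open in $O(T)$.
So it contains an element $\gamma\equiv 1\pmod\ell$
which fixes $w$ and does not have the eigenvalue $1$ on $w^\perp$.

The rank of $T$ is odd.
Hence every element of $O(T)$ close to $\gamma$ has $1$ as a simple eigenvalue,
with a primitive eigenvector $w'$ close to $w$.
Being congruent to $1$ modulo $\ell$,
it has no other root of unity as an eigenvalue.
By the Chebotarev density theorem,
this applies to the Frobenius elements of infinitely many places $v$.
For these places the Tate conjecture gives $\rho(X_v)=2$, and
\[
\Pic X_v\subset\ZZ_\ell H\oplus\ZZ_\ell w'.
\]
Since $w'^2$ has valuation $1$,
the right hand side has no nonzero vector of square $0$,
and by the choice of $\ell$ it has none of square $-2$.
So $X_v$ has an automorphism of infinite order.
\end{proof}

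\subsection{Conclusion}

Let $A$ be as in \S\ref{sec_prep}.
Take a closed point of $\Spec(A\otimes\QQ)$,
with residue field $k'$ and fiber $S'$.
All but finitely many places $v$ of $k'$
give homomorphisms from $A$ to finite fields,
and $P\subset\Pic\bar S'\subset\Pic X_v$.
By Proposition \ref{prop_place}, infinitely many of these places are suitable.
Fix one of them, and let $X=X_v$.

By Proposition \ref{prop_finite} or Proposition \ref{prop_ss},
there is a finite field $\FF_q$ for which infinitely many points of $X$ are realized.
Their degrees over $\FF_q$ are unbounded,
and Theorem \ref{theorem_main} (1) follows from Lemma \ref{lem_galois}.

If $k$ is a number field, then $k'=k$,
and $K_q$ is a finite unramified extension of $k_v$.
The same lemma shows that the residue degrees of the fields $k(C)$ above $v$
are unbounded.
This holds for all but finitely many suitable places,
and (2) follows. \qed

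\section{Examples}

The proof tells us at which places the residue degrees are unbounded.
Combining its last step with Proposition \ref{prop_place} (1),
we have the following.

\begin{proposition}\label{prop_local}
Let $S$ be a K3 surface over a number field $k$.
The conclusion of Theorem \ref{theorem_main} (2) holds at all but finitely many
of the places $v$ with $\rho(X_v)>\rho(\bar S)$ and $\rho(X_v)\geq 3$.
\end{proposition}

\begin{example}
Assume that $\rho(\bar S)$ is odd and at least $3$.
Since $\rho(X_v)$ is even, the Picard number jumps at every place.
So the residue degrees are unbounded above all but finitely many places of $k$.
\end{example}

\begin{example}
Let $S$ be the Fermat quartic $x_0^4+x_1^4+x_2^4+x_3^4=0$ over $\QQ$.
Its Picard number is $20$,
and its Picard group is generated over $\QQ$ by the $48$ lines.
So all of its smooth rational curves are defined over $\QQ(\zeta_8)$.
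The reduction at a prime $p\equiv 3\pmod 4$ has Picard number $22$
(see \cite[Chapter 17]{H}).
By Proposition \ref{prop_local}, if such a prime $p$ is large enough,
no finite extension of $\QQ_p$ is a field of definition
for all rational curves on $S$.
\end{example}

Finally, the theorem passes to quotients by free involutions.

\begin{corollary}
Let $Y$ be an Enriques surface over a finitely generated field $k$
of characteristic $0$.
Then the fields of definition of the rational curves on $Y_{\bar k}$
have unbounded degrees over $k$.
\end{corollary}

\begin{proof}
After a finite extension of $k$, we have the K3 double cover $\pi:S\to Y$.
If $C$ is a rational curve on $\bar S$,
then $\pi(C)$ is a rational curve whose preimage has at most two components.
Hence $[k(C):k]\leq 2[k(\pi(C)):k]$.
\end{proof}

\begin{remark}
The argument detects only residue field extensions.
It does not say where the fields $k(C)$ are ramified,
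and it gives no information at places where the Picard number does not jump.
\end{remark}

\end{document}
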